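\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\def\R{\mathbb R}
\def\d{\,\mathrm d}
\def\ee{\mathrm e}
\def\Q{\mathcal Q}
\def\L{\mathcal L}
\def\M{\mathcal M}
\def\P{\mathcal P}
\def\D{\mathcal D}
\def\K{\mathcal K}
\def\W{\mathsf W}
\def\one{\mathbf 1}
\def\eps{\varepsilon}
\def\vv{\langle v\rangle}

\title[Symmetry breaking for hard spheres in a particle bath]{Non-uniqueness and symmetry breaking for the inelastic Boltzmann equation driven by a particle bath}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study inelastic hard spheres in a uniform Maxwellian particle bath, confined to a slab which a thin potential barrier divides into two identical compartments. For every restitution coefficient $\alpha<1$, every mass and every width, we prove that the Boltzmann equation has at least three steady states once the barrier is high enough. One is uniform. In the other two, almost all of the gas sits in one compartment. For $\alpha=1$ the steady state is unique, whatever the height of the barrier. For a dilute gas we also prove that an initial imbalance grows until one compartment is nearly empty, and that it then stays so. This establishes, from the Boltzmann equation, the effect known as ``sand as Maxwell's demon''. The proof combines pointwise bounds for stationary solutions of arbitrary mass with a comparison of the high-energy tails on the two sides of the barrier.
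\end{abstract}

\maketitle

\section{Introduction}

\subsection{Physical context: the granular Maxwell demon}
A granular gas loses kinetic energy at each collision and keeps moving only if it is driven. We consider driving by a \emph{particle bath}. The grains collide with each other, with restitution coefficient $\alpha$, and with the particles of a host medium having a fixed Maxwellian distribution $\M_0$, with restitution coefficient $e$. Their distribution solves
\begin{equation}\label{BE}
\partial_tf+v\cdot\nabla_xf=\Q_\alpha(f,f)+\L f,\qquad \L f=\Q_e(f,\M_0).
\end{equation}

Mathematical work on \eqref{BE} has aimed at showing that the bath selects a single steady state. Spatially homogeneous steady states were constructed by Bisi, Carrillo and Lods \cite{BiCaLo}. For $\alpha$ close to $1$, Bisi, Ca\~nizo and Lods \cite{BCL} proved uniqueness, Ca\~nizo and Lods \cite{CL} proved exponential convergence, and Sanabria \cite{San} proved stability under small inhomogeneous perturbations on the torus. Evans and Pilakoutas \cite{EP} obtained uniqueness and exponential convergence for an elastic gas in a non-uniform bath, when self-collisions are weak. All these uniqueness results are perturbative.

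Experiments show that a driven granular gas need not have a single steady state. If grains are shaken in a box made of two identical compartments, connected at some height, they gather on one side \cite{SN}. Eggers \cite{Eg} called this \emph{sand as Maxwell's demon} and explained it by a flux model: a fuller compartment is colder, and may therefore emit fewer grains. Related theories are developed in \cite{Brey,MP}. These works use hydrodynamic or moment closures, supported by simulations. Bifurcations of steady states have been proved for the elastic Boltzmann equation near the hydrodynamic limit, as in the B\'enard problem \cite{AEMN}. We know of no proof of the demon effect from the Boltzmann equation, in any regime.

\subsection{Description of the problem and main results}
We write $v=(u,v_\perp)\in\R\times\R^2$ and $\bar v=(-u,v_\perp)$. The gas occupies the compartments $\Omega_-=(-L,0)$ and $\Omega_+=(0,L)$, and $\Omega=\Omega_-\cup\Omega_+$. The outer walls are specular. At $x=0$ stands an infinitely thin potential barrier of height $U^2/2$, so that a grain crosses if $|u|>U$ and is reflected otherwise. The problem is
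\begin{equation}\label{P}
\left\{\begin{aligned}
&\partial_tf+u\,\partial_xf=\Q_\alpha(f,f)+\L f&&\text{in }\Omega\times\R^3,\\
&f(\pm L,v)=f(\pm L,\bar v),\\
&f(0^\pm,v)=f(0^\pm,\bar v)&&\text{if }|u|\le U,\\
&f(0^+,v)=f(0^-,v)&&\text{if }|u|>U.
\end{aligned}\right.
\end{equation}
The barrier is passive and conserves energy, and \eqref{P} is invariant under $(x,v)\mapsto(-x,\bar v)$. The host has unit density and is at rest. We choose the unit of velocity so that its temperature is $\Theta_0=(3-e)/(1+e)$. The equilibrium of $\L$ is then $\M(v)=(2\pi)^{-3/2}\ee^{-|v|^2/2}$, see \cite{LT}. We put
$$m_\pm(f)=\iint_{\Omega_\pm\times\R^3}f\d v\d x,\qquad \W(v)=\ee^{-a_*|v|^2},\qquad a_*=\frac{3+\alpha}8 .$$
The total mass is written $m=2L\varrho$. Solutions are nonnegative mild solutions, bounded by some Gaussian (Section \ref{sec:mild}).

For $\alpha=1$ and any finite $U$, the only steady state of mass $m$ is $\varrho\M$ (Proposition \ref{elastic}). Our main result is that any amount of inelasticity destroys this uniqueness.

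\begin{theo}\label{main}
Let $\alpha\in[0,1)$, $e\in(0,1]$, $L>0$ and $\varrho>0$ be arbitrary. There exist $K,\theta,U_0>0$ such that, for every $U\ge U_0$, problem \eqref{P} has three distinct steady states $F_0,F_+,F_-$ of mass $m$, all bounded by $K\W$. The state $F_0$ does not depend on $x$, while
$$m_-(F_+)\le U^{-\theta},\qquad F_-(x,v)=F_+(-x,\bar v).$$
\end{theo}

No parameter is assumed small. In particular the theorem covers the weakly inelastic regime, in which the homogeneous steady state is unique \cite{BCL}. The three states depend on $v_\perp$ only through $|v_\perp|$, so they are also steady states of \eqref{BE} in any rectangular box over $\Omega$ with specular side walls.

The second result shows that the dynamics does select the clustered configurations. We write $m_\pm(t)=m_\pm(f(t))$.

\begin{theo}\label{dyn}
Let $\alpha\in[0,1)$, $e\in(0,1]$, $L>0$ and $K\ge1$.
\begin{enumerate}
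\item[(i)] For every $\varrho>0$ there exist $\eta,\theta,U_0>0$ such that, if $U\ge U_0$, every global solution $f\le K\W$ of mass $m$ with $m_-(0)\le\eta$ satisfies
\begin{equation}\label{segr}
m_-(t)\le U^{-\theta}\qquad\text{for all }t\ge U^2\ee^{U^2/2}.
\end{equation}
\item[(ii)] For every $\eps\in(0,\frac12)$ there exist $\varrho_0,C>0$ with the following property. For each $\varrho\le\varrho_0$ there are $\theta,U_0>0$ such that, if $U\ge U_0$, every initial datum $0\le f_{\rm in}\le K\varrho\M$ of mass $m$ generates a unique global solution $f\le C\varrho\W$, and \eqref{segr} holds as soon as
$$m_-(0)\le(\tfrac12-\eps)\,m.$$
\end{enumerate}
\end{theo}

Part (i) is conditional on a uniform Gaussian bound, whereas part (ii) is unconditional. We do not prove that solutions converge to one particular steady state, nor do we count all steady states. The threshold $U_0$ given by the proof is very large.

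\subsection{Strategy of proof and organization of the paper}

\subsubsection{Main difference with respect to flux models}
In \cite{Eg} the flux out of a compartment contains a factor $\ee^{-U^2/2T}$, where the granular temperature $T$ decreases with the density $n$. For a high barrier in a particle bath this is not the mechanism. The fastest grains owe their speed to collisions with the host, so the Gaussian factor is $\ee^{-U^2/2}$ on both sides. The density enters through an algebraic prefactor.

Indeed, a fast grain collides at rate about $(1+n)|v|$. For $\alpha=1$ the part $n|v|$ of this loss is compensated by the gain term $\Q^+_1$. For $\alpha<1$ it is not, because $\Q_\alpha^+$ is of lower order on tails of the form $|v|^{-\kappa}\M$. On such tails the gain from the bath is $\Lambda(-\kappa)|v|^{1-\kappa}\M$, with $\Lambda$ given by \eqref{Lambda}. This suggests a flux of order
$$U^{-\kappa(n)}\ee^{-U^2/2},\qquad \Lambda(-\kappa(n))=1+n .$$
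For $e=1$ one finds $\kappa(n)=2n/(1+n)$. Since $\kappa$ increases with $n$, the denser side emits less when $U$ is large. We prove the one-sided bounds that make this comparison rigorous.

\subsubsection{General strategy}
The steady states are built by a fixed point index argument, which needs two ingredients.

The first is a pointwise bound on stationary solutions, uniform in $U$. For the elastic equation in a slab, weak $L^1$ solutions with large data were obtained by Arkeryd and Nouri \cite{AN}, using entropy dissipation. Here there is no $H$-theorem, and one must exclude thin, cold and dense layers. We do so by an induction over dyadic speeds. A large flux of grains of a given speed must be paid for either by mass at that speed, or by a large flux of faster grains which scatter them. As the total mass is finite, a discrete Gronwall lemma closes the estimate. The passage from a density bound to a Gaussian bound then uses Carleman's plane integrals \cite{Car} and a maximum principle in the spirit of \cite{GPV,BCL}.

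The second ingredient is the sign of the flux through the barrier. It comes from sub- and supersolutions of the form $\vv^{p}\M$, and it holds for time-dependent solutions as well.

\subsubsection{Organization of the paper}
Section~2 presents the model and the elastic case. Section~3 contains the bounds on stationary solutions, and Section~4 the estimate of the flux. Theorem \ref{main} is proved in Section~5 and Theorem \ref{dyn} in Section~6. The estimates on the collision operators are proved in an Appendix.

\section{Preliminary results}

Constants $c,C>0$ may change from line to line. They may depend on $\alpha,e,L,\varrho$, but not on $U$ unless stated. We write $\vv=(1+|v|^2)^{1/2}$, $B_R=\{|v|<R\}$ and $\W_a=\ee^{-a|v|^2}$. Integrals $\iint$ without a domain are over $\Omega\times\R^3$.

\subsection{The kinetic model}
Put $\beta=(1+\alpha)/2$ and $q=v-w$, and let $\d\omega$ be the uniform probability on $\mathbb S^2$. Then $\Q_\alpha(f,g)=\Q^+_\alpha(f,g)-f\nu_g$, where $\nu_g=g*|\cdot|$ and
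\begin{equation}\label{weak}
\int\Q_\alpha^+(f,g)\psi\d v=\iiint f(v)g(w)|q|\,\psi(v')\d\omega\d w\d v,\qquad v'=v+\tfrac\beta2(|q|\omega-q).
\end{equation}
The partner leaves with velocity $w'=v+w-v'$, and $|v'|^2+|w'|^2\le|v|^2+|w|^2$. In particular $|v'|\le\sqrt2\,V$, where $V=\max(|v|,|w|)$.

The velocity $v'$ is uniformly distributed on a sphere of radius $\beta|q|/2\ge|q|/4$, so each of its components is uniformly distributed on an interval of length at least $|q|/2$. For any unit vector $\xi$ and any $\phi\ge0$, this gives
\begin{equation}\label{arch}
|q|\int\phi(v'\cdot\xi)\d\omega\le2\int_{-2V}^{2V}\phi(p)\d p .
\end{equation}
Let $[g]$ be the supremum of the $L^\infty$ norms of the one-dimensional marginals of $g$. By \eqref{arch}, $[\Q^+_\alpha(f,g)]\le2\|f\|_{L^1}\|g\|_{L^1}$.

We write $\L f=\L^+f-\sigma f$ with $\sigma=\nu_{\M_0}$. One has $\sigma\ge|v|$, $\sigma\ge c\vv$ and $\sigma=|v|+O(1)$. Except in Section \ref{sec:el} we assume $\alpha<1$ and write $\Q$ for $\Q_\alpha$. Note that $\beta/2<a_*<1/2$.

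\begin{lemme}\label{coll}
Let $f,g\ge0$, $0<a\le\frac12$ and $|p|\le\frac12$.
\begin{enumerate}
\item[(i)] $\Q^+(f,g)\le C[g]\,\|f\|_{L^\infty}^{1/3}\|f\|_{L^1}^{2/3}$ and $\L^+f\le C\|f\|_{L^\infty}^{1/3}\|f\|_{L^1}^{2/3}$.
\item[(ii)] $\Q^+(f,g)\le C\|f\|_{L^\infty}\,\nu_g$.
\item[(iii)] $\Q^+(\W_a,g)\le Ca^{-1/2}\,\W_a\int g\,\ee^{\beta a|w|^2}\d w$ and
$$\Q^+(\langle\cdot\rangle^p\M,g)\le C\vv^p\M\int g\,\ee^{\beta|w|^2/2}\d w.$$
\item[(iv)] If $f,g\le\W$, then $\|\Q^+(f,g)\|_{H^1}+\|\L^+f\|_{H^1}\le C$.
\end{enumerate}
\end{lemme}

Part (iii) is where inelasticity is essential: the loss term is larger by a factor $|v|$.

\begin{lemme}\label{bath}
One has $\L^+f(v)=\int k(w,v)f(w)\d w$, where $\M(v)k(v,w)=\M(w)k(w,v)$ and $k\ge c\,\ee^{-CR^2}$ on $B_R\times B_R$ for $R\ge1$. Thus $\P h(v)=\int k(v,w)h(w)\d w$ satisfies
$$\L^+(\M h)=\M\,\P h,\qquad\int\psi\,\L^+f\d v=\int f\,\P\psi\d v,\qquad\P1=\sigma.$$
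Moreover
\begin{equation}\label{bathG}
\L^+\W_a\le\frac{C}{a(1-2a)\vv}\,\W_a\qquad(0<a<\tfrac12),
\end{equation}
and for $p\ge-\frac12$, as $|v|\to\infty$,
\begin{equation}\label{Lambda}
\P\langle\cdot\rangle^p=(\Lambda(p)+o(1))\,|v|^{p+1},\qquad\Lambda(p)=\int_0^1\Big(1-\tfrac{(1+e)(3-e)}4\,t\Big)^{p/2}\d t .
\end{equation}
\end{lemme}

The function $\Lambda$ is continuous and strictly decreasing, and $\Lambda(0)=1$. In particular, for $j\ge2$,
\begin{equation}\label{bathM}
\int|v|^j\L f\d v\le\int\big(C_j-c_j|v|^{j+1}\big)f\d v\qquad(f\ge0).
\end{equation}

\subsection{Mild solutions}\label{sec:mild}
Let $\Phi_t=(X_t,V_t)$ be the free flow on $\Omega\times\R^3$ with the reflections prescribed in \eqref{P}. It preserves Lebesgue measure, $|u|$ and $v_\perp$. If $0<|u|\le U$, the orbit is periodic of length $2L$ and stays in one compartment. If $|u|>U$, it is periodic of length $4L$ and visits both.

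A \emph{mild solution} of $(\partial_t+u\partial_x)f+\nu f=G$ is a function which is absolutely continuous, and satisfies this equation, along almost every orbit. The boundary conditions are part of this definition. For $\nu\ge\sigma$, the stationary solution is
\begin{equation}\label{res}
\mathcal R_\nu G(z)=\int_0^\infty G(\Phi_{-t}z)\exp\Big(-\int_0^t\nu(\Phi_{-\tau}z)\d\tau\Big)\d t,\qquad z=(x,v).
\end{equation}
With $G^\sharp(y,v)=G(y,v)+G(y,\bar v)$, one has for $G\ge0$
\begin{equation}\label{maxp}
\mathcal R_\nu G(x,v)\le C\vv^{-1}\sup_yG^\sharp(y,v).
\end{equation}
We denote by $\mathcal X$ the space with norm $\|f\|=\|f/\W\|_{L^\infty(\Omega\times\R^3)}$, and by $n=\int f\d v$ the density.

\subsection{Uniqueness in the elastic case}\label{sec:el}

\begin{propo}\label{elastic}
If $\alpha=1$ and $U<\infty$, the only steady state of \eqref{P} with mass $m$ is $\varrho\M$.
\end{propo}
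\begin{proof}
Let $f=\M h$ be a steady state, $G=\Q_1^+(f,f)+\L^+f$ and $\nu=\sigma+\nu_f$. The function $(G-\nu f)\log(h+\eps)$ is a derivative along closed orbits, so its integral vanishes. Let $\eps\downarrow0$. Since $\nu f|\log h|$ is integrable, monotone convergence shows that $G|\log h|$ is integrable, and that $\iint(G-\nu f)\log h=0$.

The contribution of $\Q_1$ is nonpositive by the $H$-theorem. At each $x$, that of $\L$ equals
$$-\frac12\int_{\R^6}\M(v)k(v,w)\,(h(v)-h(w))\log\frac{h(v)}{h(w)}\d v\d w\le0.$$
Both therefore vanish, and $f=n(x)\M$. The equation then gives $n'=0$ in each compartment, and the transmission condition gives $n(0^+)=n(0^-)$.
\end{proof}

\section{A priori estimates for stationary solutions}

Let $f_0$ be either $2\varrho\M\one_{\Omega_+}$ or $\varrho\M$; both have mass $m$. For $s\in[0,1]$ and $\lambda\in(0,1]$ we consider the auxiliary problem
\begin{equation}\label{aux}
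f=\mathcal R_\nu G,\qquad\nu=\lambda+\sigma+\nu_f,\qquad G=s\big(\Q^+(f,f)+\L^+f+\lambda f_0\big).
\end{equation}
We call $f$ \emph{axisymmetric} if it depends on $v_\perp$ only through $|v_\perp|$.

\begin{theo}\label{apriori}
There is a constant $K$, independent of $U,s,\lambda$, such that every nonnegative axisymmetric solution $f\in\mathcal X$ of \eqref{aux} satisfies $f\le K\W$.
\end{theo}

In this section $f$ is such a solution, and constants do not depend on $f,s,\lambda$. The assumption $f\in\mathcal X$ serves only to make the quantities below finite. We put $\tilde n=1+n$.

\subsection{Balance laws and grazing velocities}
For $\psi(v)$ of polynomial growth we have, in each compartment,
\begin{equation}\label{bal}
\frac{\mathrm d}{\mathrm dx}\int u\psi f\d v=\int\psi\Big(s\Q(f,f)+s\L f+\lambda(sf_0-f)-(1-s)(\sigma+\nu_f)f\Big)\d v .
\end{equation}
If $\psi$ is even in $u$, then $\int u\psi f\d v$ vanishes at $\pm L$ and is continuous at $0$. In that case the right-hand side has zero integral over $\Omega$, that is, $\iint\psi\,\nu f=\iint\psi\,G$.

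\begin{lemme}\label{basic}
One has $\iint f\le m$, with equality if $s=1$. Moreover
$$(1-s)\iint(\sigma+\nu_f)f\le m,\qquad\iint|v|^3f\le C,\qquad\nu(x,v)\ge c\,(1+\tilde n(x)|v|).$$
\end{lemme}
\begin{proof}
The choice $\psi=1$ gives $\lambda\iint f+(1-s)\iint(\sigma+\nu_f)f=s\lambda m$. The choice $\psi=|v|^2$, with $\int|v|^2\Q(f,f)\d v\le0$ and \eqref{bathM}, gives the moment bound.

The current $j=\int uf\d v$ vanishes at $\pm L$ and satisfies $j'\le\int f_0\d v$, so $|j|\le m$. By axisymmetry $\int vf\d v=(j,0)$, and hence $\nu_f\ge n|v|-m$. It remains to write $\nu\ge\sigma+c'\nu_f$ with $c'$ small.
\end{proof}

Let $\ell(x,y)=|\int_x^y\tilde n|$ be the optical distance.

\begin{lemme}\label{graz}
One has
\begin{equation}\label{kernel}
f(x,v)\le\frac C{|u|}\int_\Omega G^\sharp(y,v)\exp\Big(-c\,\frac{|x-y|+|v|\ell(x,y)}{|u|}\Big)\d y .
\end{equation}
If $\phi\ge0$ is nondecreasing and of polynomial growth, and $0<\eps\le1$, then
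\begin{equation}\label{grazing}
\sup_x\int_{|u|\le\eps|v|}|v|\phi(|v|)f\d v\le C\eps^{1/2}\Big(\sup_x\int|v|\phi(2|v|)f\d v+C_\phi\Big),
\end{equation}
where $C$ does not depend on $\phi$ and $C_\phi=\int\langle w\rangle\phi(2|w|)(\M_0+\M)\d w$.
\end{lemme}
\begin{proof}
In each period the backward orbit passes through a point $y$ at most twice, with velocities $v$ and $\bar v$. By Lemma \ref{basic}, each complete period contributes a factor at most $\ee^{-2cL}$ to the exponential in \eqref{res}. The remaining part of the path covers the interval between $x$ and $y$. Summing over periods gives \eqref{kernel}.

Since $\xi\ee^{-c\xi\ell}\le C(\xi/\ell)^{1/2}$, the integral on the left of \eqref{grazing} is at most
$$C\int_\Omega\ell(x,y)^{-1/2}\int_{|u|\le\eps|v|}G(y,v)\,\phi(|v|)\Big(\frac{|v|}{|u|}\Big)^{1/2}\d v\d y .$$
By \eqref{arch}, a pair $(v,w)$ in \eqref{weak} contributes to the inner integral at most
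$$C\phi(2V)V^{1/2}\int_0^{2\eps V}p^{-1/2}\d p\le C\eps^{1/2}\big(|v|\phi(2|v|)+|w|\phi(2|w|)\big).$$
This applies to $\Q^+$ and to $\L^+$, while $f_0$ contributes at most $C\eps^{1/2}C_\phi$. The inner integral is thus bounded by $\tilde n(y)$ times the right-hand side of \eqref{grazing}. Finally $\int\ell(x,y)^{-1/2}\tilde n(y)\d y\le4(2L+m)^{1/2}$.
\end{proof}

\subsection{Uniform bound for the first moment}
The next estimate is the central one of this section.

\begin{propo}\label{flux}
One has $\sup_x\int|v|f\d v\le C$.
\end{propo}
\begin{proof}
For $r>0$ define
$$D(r)=1+\sup_x\int_{|v|\ge r}|v|f\d v,\qquad J_\eps(r)=\sup_x\int_{|v|\ge r,\ |u|>\eps|v|}|u|f\d v .$$
The function $D$ is nonincreasing and bounded. Inequality \eqref{grazing} with $\phi=\one_{[r,\infty)}$ gives, for some $C_1\ge1$,
\begin{equation}\label{DJ}
D(r)\le1+\eps^{-1}J_\eps(r)+C_1\eps^{1/2}D(r/2).
\end{equation}

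\emph{Step 1: a doubling property.} Let $\psi_r(v)=\max(-1,\min(1,u/2r))$ and $P_r(x)=\int u\psi_rf\d v\ge0$. In a collision with $V<r$, all four velocities lie in the region where $\psi_r$ is linear. By conservation of momentum such collisions do not contribute to the symmetrized weak form, so that
$$\Big|\int\psi_r\Q(f,f)\d v\Big|\le2\int_{V\ge r}f(v)f(w)|q|\d v\d w\le8\,n(x)D(r).$$
The other terms in \eqref{bal} are bounded in $L^1(\Omega)$ by Lemma \ref{basic}, and so is $P_r$. Hence $\sup_xP_r\le CD(r)$.

If $r'\le r$, then $u\psi_r\ge|u|\,\eps r'/2r$ on the domain of integration of $J_\eps(r')$. Taking $C_1\eps^{1/2}=\frac14$ in \eqref{DJ}, we get
$$r'D(r')\le CrD(r)+\tfrac12\cdot\tfrac{r'}2D(\tfrac{r'}2).$$
The supremum over $r'\le r$ yields $r'D(r')\le CrD(r)$. In particular $D(r/2)\le C_2D(r)$ for all $r$. We now fix $\eps$ with $C_1C_2\eps^{1/2}\le\frac12$, and \eqref{DJ} becomes
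\begin{equation}\label{DJ2}
D(r)\le C+CJ_\eps(r).
\end{equation}

\emph{Step 2: flux requires mass.} Let $|u|>\eps|v|$ and $T(v)=\min\big(L/|u|,\,1/D(2|v|)\big)\le1$. Separating partners with $|w|<2|v|$ from the others, we have
$$\nu(y,v)\le C\vv+3|v|\,n(y)+\tfrac32D(2|v|).$$
During the time $T(v)$ the orbit of $(x,v)$ has length at most $L$ and passes at most twice through each point. The integral of $\nu$ along it is therefore at most $C+C(L+m)|v|/|u|\le C$. Since $G\ge0$, it follows that
$$f(\Phi_t(x,v))\ge c\,f(x,v)\qquad(0\le t\le T(v)).$$
For fixed $x$, the map $(t,v)\mapsto\Phi_t(x,v)$ is at most two-to-one on this range, has Jacobian $|u|$, and preserves $|v|$. Multiply the last inequality by $|u|/T(v)$, integrate in $(t,v)$, and use $1/T(v)\le|v|/L+D(2|v|)$. This gives
\begin{equation}\label{JM}
J_\eps(r)\le C\iint_{\Omega\times\{|v|\ge r\}}\big(|v|+D(2|v|)\big)f\d v\d y .
\end{equation}

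\emph{Step 3: induction over speeds.} For $i\in\mathbb Z$ let $d_i=D(2^{-i})$, and let $\mu_i$ be the mass of $f$ in $\Omega\times\{2^{-i}\le|v|<2^{1-i}\}$. By \eqref{DJ2}, \eqref{JM} and Lemma \ref{basic},
$$d_i\le CS_i,\qquad S_i=1+\sum_{i'\le i}\mu_{i'}\,d_{i'-1}.$$
Thus $S_i\le(1+C\mu_i)S_{i-1}$, and $S_i\to1$ as $i\to-\infty$. As $\sum\mu_i\le m$, we conclude that $d_i\le C\ee^{Cm}$ for all $i$.
\end{proof}

\subsection{Uniform bound for the density}

\begin{propo}\label{dens}
One has $\sup_xn\le C$ and $\sup_{x,u}\int f\d v_\perp\le C$.
\end{propo}
\begin{proof}
We first exclude concentration of mass in $x$. Let $\mu(r)$ be the mass of $f$ in $\{|u|\le r\}$. By \eqref{arch},
$$\int_{|u|\le r}G\d v\le\int_{|u|\le r}\nu_ff\d v+4r\,n\int_{|u|>r}f\d v+Cr\,\tilde n.$$
The identity $\iint\psi\nu f=\iint\psi G$ with $\psi=\one_{|u|\le r}$ therefore gives
$$\mu(r)\le Cr+C\int_\Omega n(x)\int r\one_{|u|>r}\,f\d v\d x .$$
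Sum over $r=2^{-i}$, $i\ge1$, and use $\sum_i2^{-i}\one_{|u|>2^{-i}}\le2|u|$ together with Proposition \ref{flux}. We obtain $\sum_i\mu(2^{-i})\le C$, and hence $\mu(2^{-i})\le C/i$ by monotonicity. Any interval $I$ satisfies $\int_In\le\mu(r)+C|I|/r$. Taking $r=|I|^{1/2}$, we find a bounded nondecreasing function $\varpi$, independent of $f$, with
$$\int_I\tilde n\le\varpi(|I|),\qquad\lim_{r\to0}\varpi(r)=0.$$

Let $n^*=\sup\tilde n$. Since $[G(y,\cdot)]\le C\tilde n(y)^2$, inequality \eqref{kernel} gives
\begin{equation}\label{marg}
\int f\d v_\perp\le\frac C{|u|}\int_\Omega\tilde n(y)^2\ee^{-c|x-y|/|u|}\d y\le Cn^*\min\Big(n^*,\frac{\varpi(|u|)}{|u|}\Big).
\end{equation}
We use the first bound for $|u|\le\eps/n^*$, the second for $\eps/n^*\le|u|\le1/(\eps n^*)$, and Proposition \ref{flux} for larger $|u|$. The result is
$$n^*\le1+C\eps n^*+Cn^*\log(1/\eps)\,\varpi\big(1/(\eps n^*)\big).$$
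Fix $\eps$ with $C\eps\le\frac14$. Then either $n^*\le2$ or $\varpi(1/(\eps n^*))\ge c$, and in both cases $n^*\le C$. The second claim follows from \eqref{marg}.
\end{proof}

\subsection{Moments and the Gaussian bound}

\begin{lemme}\label{mom}
For every $j\ge0$, $\sup_x\int|v|^jf\d v\le C_j$. Moreover $\|f\|_{L^\infty}\le C$.
\end{lemme}
\begin{proof}
For $j\ge2$, the energy inequality gives
$$|q|\big(|v'|^j+|w'|^j-|v|^j-|w|^j\big)\le C_j\big(|v|^j|w|+|v||w|^j\big).$$
By Proposition \ref{flux}, $\int|v|^j\Q(f,f)\d v\le C_j\int|v|^jf\d v$. Then \eqref{bal} and \eqref{bathM} give $\iint|v|^{j+1}f\le C_j$. Since now $\nu\le C\vv$, we also have $\iint|v|^jG=\iint|v|^j\nu f\le C_j$.

Apply \eqref{grazing} with $\phi(r)=r^j$, and \eqref{kernel} on $\{|u|>\eps|v|\}$. This yields
$$\sup_x\int|v|^{j+1}f\d v\le C_j\eps^{1/2}\sup_x\int|v|^{j+1}f\d v+C_j\eps^{-1},$$
and the moment bounds follow by taking $\eps$ small.

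For $0<r<1$, \eqref{kernel} shows that $f\le f\one_{|u|<r}+H$, where $H(v)=Cr^{-1}\int G^\sharp(y,v)\d y$ satisfies $[H]\le C/r$. By Proposition \ref{dens} and the Cauchy--Schwarz inequality, $\int_{|u|<r}\vv f\d v\le Cr^{1/2}$. We split the second argument of $\Q^+(f,f)$ accordingly, and use Lemma \ref{coll}(i),(ii) and \eqref{maxp}:
$$\|f\|_{L^\infty}\le C+Cr^{-1}\|f\|_{L^\infty}^{1/3}+Cr^{1/2}\|f\|_{L^\infty}.$$
A small fixed $r$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{apriori}]
For $0\le a\le a_*$ put
$$N(a)=\|f/\W_a\|_{L^\infty},\qquad\Gamma(a)=\sup_x\int f\ee^{\beta a|w|^2}\d w.$$
Both are finite, and $\Gamma$ is continuous. For $a>0$, Lemma \ref{coll}(iii), \eqref{bathG} and \eqref{maxp} give
$$\frac f{\W_a}\le C+CN(a)\Big(\frac{\Gamma(a)}{a^{1/2}\vv}+\frac1{a\vv^2}\Big).$$
The right-hand side is at most $C+N(a)/2$ if $|v|\ge C(1+\Gamma(a))a^{-1/2}$. For the other velocities we use $f\le C$. Hence
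\begin{equation}\label{NG}
N(a)\le C\exp\big(C\,\Gamma(a)^2\big),\qquad0<a\le a_* .
\end{equation}

Let $n_0$ be the uniform bound on $n$, and fix $p>1$ with $p\beta<1$. Suppose that $\Gamma(a)\le3n_0+1$, so that $N(a)\le C$. Split the integral defining $\Gamma(a)$ at $|w|=a^{-1/2}$. H\"older's inequality and Lemma \ref{mom} give
$$\Gamma(a)\le3n_0+\big(C_ja^{j/2}\big)^{1-1/p}\big(Ca^{-3/2}\big)^{1/p}.$$
Choose $j>3/(p-1)$. Then $\Gamma(a)\le3n_0+\frac12$, provided $a\le a_0$ for some uniform $a_0>0$. As $\Gamma(0)\le n_0$, continuity shows that $\Gamma(a_0)\le3n_0+1$, and so $N(a_0)\le C$.

Finally, a bound on $N(a)$ implies a bound on $\Gamma(a')$ for $a'=\min(a/\sqrt\beta,a_*)$, because $\beta a'\le\sqrt\beta\,a$. By \eqref{NG} it implies a bound on $N(a')$. Since $\beta<1$, we reach $a_*$ in finitely many steps.
\end{proof}

\section{Pointwise estimates and the flux through the barrier}

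In this section $\lambda\in[0,1]$, $f_0=2\varrho\M\one_{\Omega_+}$, and $f$ is a solution for all $t\ge0$ of
\begin{equation}\label{evol}
(\partial_t+u\partial_x)f+\nu f=G,\qquad\nu=\lambda+\sigma+\nu_f,\qquad G=\Q^+(f,f)+\L^+f+\lambda f_0,
\end{equation}
with $0\le f\le K\W$. Constants may depend on $K$, but not otherwise on $f$, nor on $\lambda$. This covers both \eqref{P} and, viewed as time-independent solutions, the solutions of \eqref{aux} with $s=1$.

\subsection{Density bounds in one compartment}
Put $t_*=4L+2$.

\begin{lemme}\label{local}
\begin{enumerate}
\item[(i)] If $1\le R<U$ and $t\ge t_*$, then
\begin{equation}\label{doeb}
\inf_{\Omega_\pm\times B_R}f(t)\ge c\,\ee^{-CR^2}\inf_{t-t_*\le t'\le t}\iint_{\Omega_\pm\times B_R}f(t').
\end{equation}
\item[(ii)] There is $C_3$ such that, for each fixed $R$ and all large $U$, the following holds. If $m_\pm\ge\eta$ on $[t-t_*,t]$, with $U^{-1}\le\eta\le1$, then $f(t)\ge c_R\,\eta^{C_3}$ on $\Omega_\pm\times B_R$.
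\item[(iii)] For each $n_->0$ there are $\eta_1,T>0$ such that, for all large $U$, the bound $m_-\le\eta_1$ on $[t-T,t]$ implies $n(t,\cdot)\le n_-$ on $\Omega_-$.
\end{enumerate}
\end{lemme}
\begin{proof}
(i) Let $n_R=\int_{B_R}f\d v$. On $B_R$ we have $\nu\le CR$ and $G\ge\L^+f\ge c\,\ee^{-CR^2}n_R$. For $v\in B_R$, Duhamel's formula therefore gives
$$f(t,x,v)\ge c\,\ee^{-CR^2}\int_In_R\big(t-\tau,X_{-\tau}(x,v)\big)\d\tau$$
for any interval $I\subset[0,\min(t,t_*)]$. Take $I=[4L,4L+1]$ and integrate over $0<u<\frac12$, $|v_\perp|<\frac12$. As $u$ varies, $X_{-\tau}$ moves with speed $\tau$ and covers the whole compartment. This bounds $n_R(t,x)$ from below by $c\,\ee^{-CR^2}\int_I\int_{\Omega_\pm}n_R(t-\tau,y)\d y\d\tau$. A second use of the formula, with $I=[0,1]$, gives \eqref{doeb}.

(ii) Apply (i) with the radius $R'=\max(R,C\sqrt{\log(2/\eta)})$, chosen so that the mass outside $B_{R'}$ is at most $\eta/2$. For large $U$ we have $R'<U$.

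(iii) Choose $R$ with $\int_{|v|\ge R}K\W\d v\le n_-/3$, and let $U>R$. On $\Omega_-$, Lemma \ref{coll}(i) gives $G\le Cn^{2/3}$. The change of variables $u\mapsto X_{-\tau}$ gives
$$\int_{B_R}n(t-\tau,X_{-\tau})\d v\le C_R(1+\tau^{-1})\,\eta_1.$$
By Duhamel's formula and H\"older's inequality,
$$n(t,x)\le\frac{n_-}3+C\ee^{-cT}+C_R\,\eta_1^{2/3}\int_0^T(1+\tau^{-1})^{2/3}\d\tau .$$
Choose $T$ large and then $\eta_1$ small.
\end{proof}

\subsection{A comparison principle}
The function $h=f/\M$ solves $\D h=\lambda f_0/\M$, where
$$\D=\partial_t+u\partial_x+\nu-\mathcal A,\qquad\mathcal Ag=\P g+\M^{-1}\Q^+(\M g,f).$$
We regard $\D$ as a linear operator, $f$ being given. The operator $\mathcal A$ preserves positivity. Put
$$\zeta(v)=\ee^{(1/2-a_*)|v|^2},\qquad\zeta_U=\ee^{(1/2-a_*)U^2}.$$
Then $h\le C\zeta$ and $|\nu-(1+n)|v||\le C$. Since $a_*>\beta/2$, Lemmas \ref{coll}(iii) and \ref{bath} give
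\begin{equation}\label{Dz}
\mathcal A\zeta\le C\zeta,\qquad\D\zeta\ge(|v|-C)\zeta,
\end{equation}
and, for $|p|\le\frac12$,
\begin{equation}\label{Dp}
\mathcal A\langle\cdot\rangle^p\le C\vv^{p+1},\qquad\D\vv^p=\big(1+n(t,x)-\Lambda(p)+o(1)\big)|v|^{p+1}.
\end{equation}
Here $o(1)\to0$ as $|v|\to\infty$, uniformly in $t$, $x$ and $f$.

\begin{lemme}\label{comp}
Let $\mathcal O\times\mathcal V$ be either $\Omega\times\{|v|\ge R\}$ or $\Omega_\pm\times\{R\le|v|<U\}$. Let $g/\zeta$ be bounded on $[t_0,t_1]\times\mathcal O\times\R^3$. If $\D g\le0$ on $\mathcal O\times\mathcal V$, and $g\le0$ both for $v\notin\mathcal V$ and for $t=t_0$, then $g\le0$.
\end{lemme}
\begin{proof}
The set $\mathcal O\times\mathcal V$ is invariant under the flow. Duhamel's formula and \eqref{Dz} give $\|g_+(t)/\zeta\|_{L^\infty}\le C\int_{t_0}^t\|g_+(\tau)/\zeta\|_{L^\infty}\d\tau$, and Gronwall's lemma applies.
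\end{proof}

\subsection{The sign of the flux}
A fast grain may cross the barrier several times before it collides. To account for this, we assign each grain to the compartment in which its next collision takes place. Let
$$\chi(t,z)=\int_0^\infty(\nu\one_{\Omega_-})(t+\tau,\Phi_\tau z)\exp\Big(-\int_0^\tau\nu(t+\tau',\Phi_{\tau'}z)\d\tau'\Big)\d\tau\in[0,1].$$
Then $(\partial_t+u\partial_x)\chi=\nu(\chi-\one_{\Omega_-})$, and $\chi=\one_{\Omega_-}$ for $|u|\le U$. Set $M(t)=\iint f\chi$. Since $\int(G-\nu f)\d v=-\lambda n$ on $\Omega_-$, we find
\begin{equation}\label{Mprime}
M'+\lambda m_-=\mathcal J:=\iint_{\Omega_+\times\{|u|>U\}}G\chi-\iint_{\Omega_-\times\{|u|>U\}}G\,(1-\chi).
\end{equation}

\begin{propo}\label{sign}
Let $0<n_-<n_+$ with $1+n_-<\Lambda(-\frac12)$. There exist $\theta,U_0>0$ such that the following holds for $U\ge U_0$. If, on the time interval $[t-3U^2,t]$,
$$n\ge n_+\text{ on }\Omega_+,\qquad n\le n_-\text{ on }\Omega_-,\qquad m_-\ge U^{-2\theta},$$
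then
\begin{equation}\label{neg}
\mathcal J(t)\le-U^{-1}\ee^{-U^2/2}.
\end{equation}
\end{propo}
\begin{proof}
Shift time so that the interval is $[0,3U^2]$. Choose $0<\kappa'<\kappa\le\frac12$ with
$$1+n_-<\Lambda(-\kappa')<\Lambda(-\kappa)<1+n_+ ,$$
and $\theta\in(0,\frac12)$ with $\kappa'':=\kappa'+2C_3\theta<\kappa$. By \eqref{Dz} and \eqref{Dp} there is $R$, independent of $U$, such that for $|v|\ge R$
$$\D\zeta\ge\zeta,\qquad\D\vv^{1/2}\ge1,\qquad\D\vv^{-\kappa}\ge1\text{ on }\Omega_+,\qquad\D\vv^{-\kappa'}\le0\text{ on }\Omega_- .$$
In particular $\D(\ee^{-t}\zeta)\ge0$ for $|v|\ge R$.

\emph{Step 1: a bound in the whole slab.} Lemma \ref{comp} on $\Omega\times\{|v|\ge R\}$ gives $h\le C(\vv^{1/2}+\ee^{-t}\zeta)$. As $\vv^{1/2}/\zeta$ decreases for large $|v|$, it follows that
$$h\le CU^{1/2}\zeta/\zeta_U\qquad\text{for }t\ge U^2,\ |v|\ge U.$$

\emph{Step 2: the dense compartment.} Apply Lemma \ref{comp} on $\Omega_+\times\{R\le|v|<U\}$, starting at time $U^2$. Step 1 controls the velocities $|v|\ge U$, and we get
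$$h\le C\big(\vv^{-\kappa}+U^{1/2}\zeta/\zeta_U+\ee^{U^2-t}\zeta\big)\qquad\text{on }\Omega_+\times\R^3.$$
At $t=3U^2$ the last term is smaller than the second. By \eqref{Dz} and \eqref{Dp},
$$G/\M=\mathcal Ah+\lambda f_0/\M\le C\big(\vv^{1-\kappa}+U^{1/2}\zeta/\zeta_U\big)\qquad\text{on }\Omega_+.$$
Since $\int_{|u|>U}\M\zeta/\zeta_U\d v\le CU^{-1}\ee^{-U^2/2}$ and $\kappa\le\frac12$, we obtain
\begin{equation}\label{upper}
\iint_{\Omega_+\times\{|u|>U\}}G\le CU^{-\kappa}\ee^{-U^2/2}.
\end{equation}

\emph{Step 3: the dilute compartment.} By Lemma \ref{local}(ii), $h\ge\eta':=cU^{-2C_3\theta}$ on $\Omega_-\times B_R$ for $U^2\le t\le3U^2$. The function
$$\Psi=\eta'\big(\vv^{-\kappa'}-\zeta/\zeta_U-\ee^{U^2-t}\zeta\big)$$
is at most $\eta'$, and it is nonpositive for $|v|\ge U$ and for $t=U^2$. It satisfies $\D\Psi\le0=\D h$ on $\Omega_-\times\{|v|\ge R\}$. Lemma \ref{comp} gives $h\ge\Psi$ on $\Omega_-\times\R^3$.

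Let $\Sigma=\{U<u<U+U^{-1},\ |v_\perp|<1\}$, on which $|v|^2\le U^2+4$. At $t=3U^2$, on $\Omega_-\times\Sigma$, \eqref{Lambda} and \eqref{Dz} yield
$$G/\M\ge\P\Psi\ge\eta'\big(cU^{1-\kappa'}-C\big)\ge cU^{1-\kappa''}.$$
An orbit starting in $\Omega_-\times\Sigma$ enters $\Omega_+$ within a distance $L$, and then travels a distance $2L$ there. Along it $|u|\le\nu\le C|u|$, so $1-\chi\ge\ee^{-CL}(1-\ee^{-2L})$. As $|\Sigma|=\pi/U$, we obtain
\begin{equation}\label{lower}
\iint_{\Omega_-\times\{|u|>U\}}G\,(1-\chi)\ge cU^{-\kappa''}\ee^{-U^2/2}.
\end{equation}
Since $\kappa''<\kappa\le\frac12$, \eqref{upper} and \eqref{lower} imply \eqref{neg} for large $U$.
\end{proof}

\begin{cor}\label{barrier}
There exist $\eta_1,\theta,U_0>0$ such that, if $U\ge U_0$ and $f$ has mass $m$, then \eqref{neg} holds whenever $U^{-2\theta}\le m_-\le\eta_1$ on $[t-4U^2,t]$.
\end{cor}
\begin{proof}
If $m_-\le m/2$ on this interval, Lemma \ref{local}(ii) provides $n_+>0$ such that $n\ge n_+$ on $\Omega_+$ during $[t-3U^2,t]$. Fix $0<n_-<\min(n_+,\Lambda(-\frac12)-1)$, and take $\eta_1\le m/2$ from Lemma \ref{local}(iii). Proposition \ref{sign} then applies.
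\end{proof}

\section{Non-uniqueness of the steady state}

Let $K$ be given by Theorem \ref{apriori}, and fix $U$. The set
$$\K=\{g\text{ axisymmetric}:\ 0\le g\le2K\W\}$$
is closed and convex in $\mathcal Y=L^\infty(\Omega;L^1(\R^3))$, and we give it the topology of $\mathcal Y$. For $\lambda\in[0,1]$ and $g\in\K$ define
$$\mathcal T_\lambda g=\mathcal R_{\lambda+\sigma+\nu_g}\big(\Q^+(g,g)+\L^+g+\lambda f_0\big).$$
This function is nonnegative and axisymmetric, and \eqref{aux} reads $f=s\mathcal T_\lambda f$.

\subsection{Compactness}

\begin{lemme}\label{compact}
The map $(\lambda,g)\mapsto\mathcal T_\lambda g$ is continuous from $[0,1]\times\K$ to $\mathcal X$, and its range is relatively compact in $\mathcal Y$.
\end{lemme}
\begin{proof}
Write $f=\mathcal T_\lambda g=\mathcal R_\nu G$. By Lemma \ref{coll}(iii) and \eqref{bathG}, $G\le C\W$. Hence $f\le C\vv^{-1}\W$, and large velocities contribute uniformly little to the norm of $\mathcal X$. If $(\lambda_i,g_i)\to(\lambda,g)$, then $\nu_i\to\nu$ and, by Lemma \ref{coll}(i),(ii), $G_i\to G$, uniformly on each $\Omega\times B_R$. Continuity follows from
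$$|f_i-f|\le\mathcal R_{\nu_i}\big(|G_i-G|+|\nu_i-\nu|f\big).$$

Next, $|u\partial_xf|\le C\W$. For $x,y$ in the same compartment this gives
$$\|f(x)-f(y)\|_{L^1}\le C\int\min\Big(1,\frac{|x-y|}{|u|}\Big)\W\d v\le C|x-y|^{1/2}.$$
Summing \eqref{res} over periods, we can write
$$f(x,v)=\int_\Omega\big(b_1(x,y,v)G(y,v)+b_2(x,y,v)G(y,\bar v)\big)\d y.$$
Each $b_i$ is zero or of the form $|u|^{-1}\ee^{-I/|u|}(1-\ee^{-I_0/|u|})^{-1}$. Here $I$ and $I_0\ge c$ are integrals of $\nu$, with respect to length, over part of the orbit and over the whole orbit. As $\nu$ is uniformly Lipschitz in $v$, the $b_i$ are uniformly bounded and Lipschitz in $v$ on small balls avoiding $\{|u|=0\}\cup\{|u|=U\}$. By Lemma \ref{coll}(iv), $f(x,\cdot)$ is bounded in $H^1$ of each such ball. Since $f\le C\W$, the functions $f(x,\cdot)$ all lie in one compact subset of $L^1(\R^3)$. The Arzel\`a--Ascoli theorem concludes the proof.
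\end{proof}

\subsection{Construction of the three steady states}
We use the following consequence of the homotopy invariance of the fixed point index \cite[Section 11]{Am}. Let $\K$ be a closed convex subset of a Banach space, $\mathcal U$ a relatively open subset of $[0,1]\times\K$, and $H:\overline{\mathcal U}\to\K$ a continuous map with relatively compact range. Assume that $H_\tau g\ne g$ for all $(\tau,g)\in\partial\mathcal U$, and that $H_0$ is constant, equal to some $g_0$ with $(0,g_0)\in\mathcal U$. Then $H_1g=g$ for some $(1,g)\in\mathcal U$.

\begin{proof}[Proof of Theorem \ref{main}]
Take $f_0=2\varrho\M\one_{\Omega_+}$, let $\theta$ be given by Corollary \ref{barrier} for the constant $K$, and let $U$ be large. Fix $\lambda_0\in(0,1)$. As $\tau$ runs over $[0,1]$, let $(s,\lambda)$ move along the segment from $(0,1)$ to $(1,1)$, and then along the segment from $(1,1)$ to $(1,\lambda_0)$. Put $H_\tau=s\mathcal T_\lambda$ and
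$$\mathcal U=\big\{(\tau,g)\in[0,1]\times\K:\ \|H_\tau g\|<2K,\ m_-(g)<U^{-\theta}\big\}.$$
By Lemma \ref{compact}, $\mathcal U$ is open and $H$ is a compact map from $\overline{\mathcal U}$ to $\K$. Also $H_0=0$ and $(0,0)\in\mathcal U$.

Suppose that $f=H_\tau f$ with $(\tau,f)\in\partial\mathcal U$. Theorem \ref{apriori} gives $\|f\|\le K$, so necessarily $m_-(f)=U^{-\theta}$. There are two cases.

If $\lambda=1$, then \eqref{bal} with $\psi=1$ gives $j'\le-n$ on $\Omega_-$. Only velocities with $|u|>U$ contribute to $j(0)$, so
$$m_-(f)\le-j(0)\le K\int_{|u|>U}|u|\W\d v\le C\ee^{-a_*U^2}<U^{-\theta},$$
a contradiction.

If $s=1$, then $f$ is a time-independent solution of \eqref{evol} with mass $m$, so that $M'=0$. Identity \eqref{Mprime} and Corollary \ref{barrier} give $0<\lambda m_-(f)=\mathcal J<0$, again a contradiction.

Hence there is $f=\mathcal T_{\lambda_0}f$ with mass $m$, $\|f\|\le K$ and $m_-(f)<U^{-\theta}$. The threshold on $U$ does not depend on $\lambda_0$. Let $\lambda_0\to0$. By Lemma \ref{compact}, a subsequence converges in $\mathcal Y$ to some $F_+=\mathcal T_0F_+$. This is a steady state of \eqref{P} with mass $m$, $F_+\le K\W$ and $m_-(F_+)\le U^{-\theta}$. Its mirror image is $F_-$.

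To obtain $F_0$, whose existence is known from \cite{BiCaLo}, repeat the argument with $f_0=\varrho\M$ and without the constraint on $m_-$, in the subset of $\K$ formed by the radial functions independent of $x$. This class of functions is preserved by $\mathcal T_\lambda$. The three states are distinct as soon as $U^{-\theta}<m/2$.
\end{proof}

\section{Segregation in time}

In this section $\lambda=0$, so that \eqref{evol} is problem \eqref{P} and mass is conserved.

\subsection{Solutions with a uniform Gaussian bound}

\begin{lemme}\label{ode}
Let $K,\theta>0$ and $0<\eta_2<\eta_1$ be fixed, and let $U$ be large. Let $f\le K\W$ be a global solution of mass $m$ with $m_-(0)\le\eta_2$. Assume that \eqref{neg} holds whenever $U^{-2\theta}\le m_-\le\eta_1$ on $[t-4U^2,t]$. Then \eqref{segr} holds.
\end{lemme}
\begin{proof}
Since $f,G\le C\W$ and $\chi=\one_{\Omega_-}$ for $|u|\le U$, we have
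$$|M-m_-|+|M'|\le C\ee^{-a_*U^2}.$$
On a time interval of length $4U^2$, both $M$ and $m_-$ are therefore constant and equal, up to an error $o(U^{-2\theta})$. Put $\eta_3=(\eta_1+\eta_2)/2$. Then $M(4U^2)<\eta_3$. Moreover $M'(t)\le-U^{-1}\ee^{-U^2/2}$ at almost every $t\ge4U^2$ for which $\frac12U^{-\theta}\le M(t)\le\eta_3$. So $M$ stays below $\eta_3$, is at most $\frac12U^{-\theta}$ by the time $4U^2+mU\ee^{U^2/2}$, and never exceeds that value again.
\end{proof}

Theorem \ref{dyn}(i) follows from Lemma \ref{ode} and Corollary \ref{barrier}, with $\eta=\eta_1/2$.

\subsection{The linear semigroup}
Let $S^U_t$ be the solution operator on $\mathcal X$ of \eqref{P} with $\Q$ removed. The value $U=\infty$, for which the compartments are closed, is allowed. Let $\Pi f=L^{-1}m_\pm(f)\M$ on $\Omega_\pm$.

We use Harris's theorem in the form \cite[Theorem 1.2]{HM}; it was applied to the linear Boltzmann equation in \cite{CCEY}. Let $P$ be a Markov kernel and $Z\ge1$ a function with $PZ\le\gamma Z+C$, $\gamma<1$. Assume that on each sublevel set of $Z$ the measures $P(z,\cdot)$ dominate a common nonzero measure. Then $P$ has a unique invariant probability $\pi$, and $P^i\to\pi$ in the operator norm associated with $\sup|h|/Z$.

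\begin{lemme}\label{linear}
One has $\|S_t^U\|\le C$ for all $t$ and $U$. For each $\delta>0$ there is $T$ such that $\|S^U_T-\Pi\|\le\delta$ for all large $U$.
\end{lemme}
\begin{proof}
In terms of $h=f/\M$, the evolution is the Markov semigroup $P^U_t$ generated by $-u\partial_x+\P-\sigma$, and the norm is a multiple of $\sup|h|/\zeta$. By \eqref{bathG}, $(\P-\sigma)\zeta\le C-\zeta$. Hence
\begin{equation}\label{lyap}
P_t^U\zeta\le\ee^{-t}\zeta+C,
\end{equation}
which gives the first claim.

The proof of \eqref{doeb} applies to the linear equation. Without a collision, which costs a factor at most $\ee^{CRt_*}$, mass stays in $\Omega_\pm\times B_R$. Thus for $h\ge0$
$$P^\infty_{t_*}h\ge c_R\iint_{\Omega_\pm\times B_R}h\M\qquad\text{on }\Omega_\pm\times B_R.$$
In each closed compartment $L^{-1}\M\d x\d v$ is invariant. Harris's theorem gives $\|S^\infty_T-\Pi\|\to0$ as $T\to\infty$ along multiples of $t_*$.

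Let $|h|\le\zeta$ and $g=(P_t^U-P_t^\infty)h$. By \eqref{lyap},
$$|g(T)|/\zeta\le2\ee^{-T}+C/\zeta_{U/2}\qquad\text{for }|v|\ge U/2.$$
On $\{|v|<U\}$ the two flows coincide, so $g$ solves the linear equation there, with $g(0)=0$. For $|v|\ge U$ we have $|g|\le C\zeta\le C\zeta^2/\zeta_U$. Since $1-2a_*<\frac12$, \eqref{bathG} gives $\P\zeta^2\le C\zeta^2$. The proof of Lemma \ref{comp}, with the weight $\zeta^2$, then shows that $|g|\le C\ee^{Ct}\zeta^2/\zeta_U$. Consequently
$$|g(T)|/\zeta\le C\ee^{CT}\zeta_{U/2}/\zeta_U\qquad\text{for }|v|\le U/2.$$
Choose $T$ large and then $U$ large.
\end{proof}

\subsection{The dilute regime}

\begin{proof}[Proof of Theorem \ref{dyn}(ii)]
Until the last paragraph, constants do not depend on $\varrho$. Fix $\delta\le\frac14$, and let $T$ be given by Lemma \ref{linear}.

By Lemma \ref{coll}(iii), $|\Q(f,g)|\le C\|f\|\|g\|\vv\W$. Since $\sigma\ge c\vv$, comparison with $C\ee^{Ct}\W$ shows that the solution of the linear equation with zero datum and a source bounded by $\vv\W$ is bounded by $C_T\W$ on $[0,T]$. We apply the contraction principle to \eqref{P}, with $\Q(f,f)$ replaced by $\Q^+(|f|,|f|)-f\nu_{|f|}$. If $r=\|f(0)\|$ is small in terms of $T$, we obtain a unique small solution on $[0,T]$. It is nonnegative by comparison when $f(0)\ge0$, so it solves \eqref{P}. It satisfies
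\begin{equation}\label{step}
\sup_{t\le T}\|f(t)\|\le C_4r,\qquad\|f(T)-\Pi f(0)\|\le\delta r+C_Tr^2,
\end{equation}
with $C_4$ independent of $T$.

Choose $K'\ge K$ such that $\|\Pi g\|\le K'\varrho/2$ for every $g\ge0$ of mass $m$. If $\varrho$ is small, \eqref{step} shows by induction that the solution is global, with $\|f(iT)\|\le K'\varrho$ for all integers $i\ge0$ and $\|f(t)\|\le C_4K'\varrho$ for all $t$. Applying \eqref{step} from time $t-T$, we get
$$\|f(t)-\Pi f(t-T)\|\le C\delta\varrho+C_T\varrho^2\qquad(t\ge T).$$
The density of $\Pi f(t-T)$ is constant in each compartment. Choosing first $\delta$ and then $\varrho_0$ small, we obtain
\begin{equation}\label{flat}
|n(t,x)-m_\pm(t)/L|\le\eps\varrho/2\qquad\text{for }t\ge T,\ x\in\Omega_\pm .
\end{equation}
We also require $1+\varrho_0<\Lambda(-\frac12)$.

Now fix $\varrho\le\varrho_0$ and put $\eta_1=\frac12(1-\eps)m$. If $m_-(t)\le\eta_1$ and $t\ge T$, then \eqref{flat} gives
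$$n\le n_-:=(1-\eps/2)\varrho\quad\text{on }\Omega_-,\qquad n\ge n_+:=(1+\eps/2)\varrho\quad\text{on }\Omega_+ .$$
By Proposition \ref{sign}, the assumption of Lemma \ref{ode} holds for large $U$, with $\eta_2=(\frac12-\eps)m$. This proves \eqref{segr}.
\end{proof}

\section*{Appendix: Properties of the collision operators}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

The representations below are classical; see \cite{Car} for the elastic case and \cite{ArLo,LT} for the linear operator. We start from the equivalent form of \eqref{weak} in which $v'=v-\beta(q\cdot\omega)\omega$ and $|q|$ is replaced by $2|q\cdot\omega|$.

Take the jump $z=v'-v$ as a new variable, and put $\hat z=z/|z|$. In the field $g$, a grain jumps from $v$ to $v+z$ at the rate
\begin{equation}\label{carl}
\frac1{\pi\beta^2|z|}\,g_{\hat z}\Big(v\cdot\hat z+\frac{|z|}\beta\Big)\d z,
\end{equation}
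where $g_\xi$ is the marginal of $g$ in the direction $\xi$. If $\beta<1$, the map $v\mapsto v'$ at fixed $(w,\omega)$ has Jacobian $1-\beta$ and multiplies $q\cdot\omega$ by $1-\beta$. With $\gamma=\beta/(1-\beta)$ and $t=(v-w)\cdot\omega$, this gives
\begin{equation}\label{strong}
\Q^+(f,g)(v)=\frac2{(1-\beta)^2}\int_{\R^3}\int_{\mathbb S^2}|t|\,f(v+\gamma t\omega)\,g(w)\d\omega\d w .
\end{equation}

\begin{proof}[Proof of Lemma \ref{coll}]
By \eqref{carl}, which holds for $\beta\le1$, we have $\Q^+(f,g)(v)\le C[g]\int f(v-z)|z|^{-1}\d z$. Splitting the integral at $|z|=(\|f\|_{L^1}/\|f\|_{L^\infty})^{1/3}$ gives (i). Part (ii) follows from \eqref{strong}.

For (iii), use $v\cdot\omega=t+w\cdot\omega$ and $\gamma/(1+\gamma)=\beta$ to get
$$|v+\gamma t\omega|^2=|v|^2+(2\gamma+\gamma^2)t^2+2\gamma t\,w\cdot\omega\ge|v|^2+\gamma t^2-\beta|w|^2 .$$
Insert this in \eqref{strong}, together with $|t|\ee^{-a\gamma t^2}\le Ca^{-1/2}$. For the second inequality use also $\langle v+\gamma t\omega\rangle^p\le C\vv^p\langle t\rangle$.

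Part (iv) is the smoothing property of the gain term, which we prove by the Fourier method of \cite{BD}. Let $H_q(z)=f(z+\frac\beta2q)\,g(z+\frac\beta2q-q)$. By \eqref{weak},
$$\widehat{\Q^+(f,g)}(\xi)=\frac2{\beta|\xi|}\int\widehat{H_q}(\xi)\sin\Big(\frac{\beta|q||\xi|}2\Big)\d q .$$
Hence $\|\nabla\Q^+(f,g)\|_{L^2}\le C\int\|H_q\|_{L^2}\d q\le C$ when $f$ and $g$ are bounded by Gaussians. The same holds for $\L^+$. The $L^2$ norms are bounded by (iii) and \eqref{bathG}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{bath}]
Put $\beta_0=(1+e)/2$, so that $\Theta_0=2/\beta_0-1$. By \eqref{carl},
$$k(v,v+z)=\frac C{|z|}\exp\Big(-\frac{(v\cdot\hat z+|z|/\beta_0)^2}{2\Theta_0}\Big).$$
The lower bound and the symmetry relation can be read off this formula. With $r=|z|$ and $y=v\cdot\hat z+(\beta_0^{-1}-1)r$, completing the square gives
$$k(v-z,v)\,\frac{\W_a(v-z)}{\W_a(v)}=\frac Cr\exp\Big(-\frac{(y-2a\Theta_0r)^2}{2\Theta_0}-a(1-2a)\Theta_0r^2\Big).$$
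As $v\cdot\hat z$ is uniformly distributed on $[-|v|,|v|]$, integration over $\hat z$ produces a factor $C/\vv$. Integration over $r$ then gives \eqref{bathG}.

Finally, let $v^\star=v-\beta_0(q\cdot\omega)\omega$. Then
$$|v|^{-p-1}\,\P\langle\cdot\rangle^p(v)=\int_{\R^3}\int_{\mathbb S^2}\M_0(w)\,\frac{2|q\cdot\omega|}{|v|}\Big(\frac{\langle v^\star\rangle}{|v|}\Big)^p\d\omega\d w .$$
By rotation invariance we may let $|v|\to\infty$ in a fixed direction $\hat v$. Then $\langle v^\star\rangle^2/|v|^2\to1-\beta_0(2-\beta_0)(\hat v\cdot\omega)^2$. Under the measure $2|\hat v\cdot\omega|\d\omega$, the variable $(\hat v\cdot\omega)^2$ is uniform on $[0,1]$. For $p\ge0$ dominated convergence gives \eqref{Lambda}. For $-\frac12\le p<0$ the integrands are uniformly integrable, because \eqref{arch} with $\phi(y)=|y|^{-3/4}$ bounds the same integral with exponent $-\frac34$ in place of $p$.
\end{proof}

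\end{document}
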